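\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\rft#1{(\ref{#1})}
\def\dfn#1{{\it #1}}
\newenvironment{proof}{\noindent{\it Proof} }{\hfill\rule{2mm}{2mm}\vspace{3mm}}

\begin{document}
\centerline{\bf Linear Grid Theorems For Reoriented Digraphs}
\centerline{\bf And Bipartite Matchings In Minor-Closed Classes}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

We prove that for every graph $H$ there is a constant $c$ with the following property.
If a digraph has directed tree-width at least $cn$ and its underlying graph has no $H$
minor, then after reversing some edge-disjoint directed circuits it has a cylindrical
grid minor of size $n$. In the digraph defined by a bipartite graph and a perfect
matching, reversing circuits just changes the perfect matching. It follows that every
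bipartite matching covered graph with no $H$ minor and perfect matching width at least
$cn$ has the $2n\times 2n$ grid as a matching minor. Both bounds are best possible up to
the value of $c$, and to our knowledge both are new even in the planar case.

For undirected minors, linear bounds are due to Robertson, Seymour and Thomas~\cite{RST}
in the plane and to Demaine and Hajiaghayi~\cite{DH} in minor-closed classes. The
directed grid theorem was proved for planar digraphs by Johnson, Robertson, Seymour and
Thomas~\cite{planar}, and by Kawarabayashi and Kreutzer for minor-closed
classes~\cite{KK14} and then in general~\cite{KK15}. Polynomial bounds are known in the
plane~\cite{HKK} and in general~\cite{CILNS,LPZ}, the general bound being
$O(n^{92}\log^{15}n)$. Chekuri, Ene and Pilipczuk~\cite{CEP} lose only a polylogarithmic
factor in the plane, but allow paths to overlap. A grid theorem for matching minors was
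conjectured by Norine and Thomas (see~\cite{Nor}). Hatzel, Rabinovich and
Wiederrecht~\cite{HRW} deduced its bipartite case from the directed grid theorem, whose
bounds it inherits.

Our proof does not use the directed grid theorem. We do not settle whether planar digraphs
satisfy a linear bound when no circuits may be reversed.

\pagebreak

\section{Definitions}

Graphs and digraphs are finite and may have parallel edges. Loops play no role and we
assume there are none. Paths and walks ignore directions unless they are called directed.
Surfaces are compact, connected and without boundary.\\

A \dfn{haven} of order $h$ in a digraph $D$ selects a strong component ${\cal B}(Z)$ of
$D-Z$ for each set $Z$ of fewer than $h$ vertices, in such a way that
${\cal B}(Z)\subseteq{\cal B}(Z')$ whenever $Z'\subseteq Z$. A set $X\subseteq V(D)$ is
\dfn{linked} if for all disjoint $A,B\subseteq X$ of equal size there are $|A|$
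vertex-disjoint directed paths from $A$ to $B$. We need just two facts about directed
tree-width. A digraph of directed tree-width at least $3h-1$ has a haven of order
$h$~\cite{dtw}, and a digraph with a haven of order $3k$ has a linked set of size
$2k$~\cite[Theorem 2.1]{planar}.\\

A \dfn{butterfly minor} of $D$ is obtained from a subdigraph by repeatedly contracting an
edge whose tail has out-degree $1$ or whose head has in-degree $1$. The \dfn{cylindrical
grid} of size $n$ consists of $n$ concentric directed circuits of length $2n$, all
oriented the same way, and $2n$ radial directed paths. Of these paths, $n$ consecutive
ones point outwards and the others point inwards. An \dfn{$n$-pattern} is a digraph whose
underlying graph is a minor of the $n\times n$ grid, and in which every vertex has an
in-edge, an out-edge, and total degree at most $3$.\\

A \dfn{circulation} is a real function on the edges of a digraph whose sum over the
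in-edges of each vertex equals its sum over the out-edges. Negative values are allowed.
Every circulation can be turned into an integral one by rounding each value up or down,
leaving integer values unchanged. We say that $D'$ is \dfn{equivalent} to $D$ if it is
obtained from $D$ by reversing a family of edge-disjoint directed circuits. In other
words, $D'$ is an orientation of the same graph with the same out-degrees.\\

A graph $G$ is \dfn{matching covered} if it is connected and each of its edges is in a
perfect matching. A subgraph $B$ is \dfn{conformal} if $G-V(B)$ has a perfect matching. A
\dfn{bisubdivision} of a graph replaces edges by paths of odd length. A \dfn{matching
minor} of $G$ is obtained from a conformal subgraph by repeatedly contracting both edges
at a vertex of degree $2$. Consider a tree whose leaves are the vertices of $G$ and whose
other vertices have degree $3$. Each of its edges defines a cut of $G$. The \dfn{perfect
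matching width} of $G$ is the least $p$ for which such a tree can be chosen so that every
perfect matching has at most $p$ edges in each of these cuts.\\

From now on the graph $H$ is fixed. A \dfn{constant} is a positive number depending only
on $H$, and $k$ is an integer larger than a suitable constant. In Sections 2 to 5, $D$ is
a digraph whose underlying graph $G$ has no $H$ minor, and $X$ is a linked set in $D$ of
size $2k$. Our aim is a digraph equivalent to $D$ that contains a subdivision of every
$n$-pattern, with $n$ proportional to $k$.

\section{Spreading The Load}

The proof in~\cite{planar} passes to an eulerian digraph of bounded degree and then
argues about its underlying graph. We do the same with a fractional circulation, which
costs only a constant factor. We use the padded decomposition theorem that originates
with Klein, Plotkin and Rao~\cite{KPR}; see~\cite{AGGNT} for this form.

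\begin{thm}\label{kpr}
There is a constant $\beta\geq 1$ such that the following holds. For every graph with no
$H$ minor, every assignment of non-negative lengths to its edges, and every $d>0$, there
is a random partition of the vertex set such that:
\begin{enumerate}
\item Any two vertices in the same part are at distance at most $d$.
\item Each vertex $v$ is \dfn{padded} with probability at least $1/2$, meaning that its
part contains every vertex within distance $d/\beta$ of $v$.
\end{enumerate}
\end{thm}

We set $\varepsilon=1/(576\beta)$.

\begin{lem}\label{load}
Let $Z\subseteq V(D)$ with $|Z|\leq k/24$. There is a circulation $x\geq 0$ in $D-Z$, and
a family ${\cal P}$ of paths of $G-Z$ with positive rational weights, each joining two
distinct vertices of $X$, such that:
\begin{enumerate}
\item The sum of $x$ over the in-edges of any vertex is at most $1/2$.
\item The paths that use an edge $e$ have total weight at most $x(e)$.
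\item The paths with any given pair of ends have total weight at most $1/k$.
\item The total weight of ${\cal P}$ is at least $\varepsilon k$.
\end{enumerate}
\end{lem}

\begin{proof}
Maximizing the total weight subject to the first three conditions is a linear program
with rational data. Suppose its value is less than $\varepsilon k$. By duality there are
edge lengths $\ell(e)\geq 0$, numbers $y(v)\geq 0$ and $\pi(v)$ on the vertices of $D-Z$,
and numbers $z(s,t)\geq 0$ on the unordered pairs from $X-Z$, such that
\[
\ell(e)\leq y(v)+\pi(v)-\pi(u)\quad\mbox{for each edge $e$ from $u$ to $v$,}
\]
\[
{\rm dist}(s,t)+z(s,t)\geq 1,\qquad\mbox{and}\qquad
\frac12\sum y(v)+\frac1k\sum z(s,t)<\varepsilon k .
\]
Here dist is undirected distance in $G-Z$ with respect to $\ell$. In particular, fewer
than $2\varepsilon k^2$ pairs from $X-Z$ are at distance at most $1/2$.

Apply \rft{kpr} with $d=1/2$, and fix an outcome in which at least $k/2$ vertices of
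$X-Z$ are padded. Each part contains at most $2\sqrt{\varepsilon}\,k+1\leq k/6$ vertices
of $X$. So the parts can be split into two groups, each containing at least $k/6$ padded
vertices of $X$. Call these two sets of padded vertices $A$ and $B$. The distance between
them is at least $1/(2\beta)$.

By comparing the values of $\pi$ on $B$ with a median of $\pi$ on $A$, and exchanging $A$
and $B$ if necessary, we find $A'\subseteq A$ and $B'\subseteq B$ of size
$\lceil k/12\rceil$ such that $\pi(a)\geq\pi(b)$ for all $a\in A'$ and $b\in B'$. Since
$X$ is linked, there are $|A'|$ vertex-disjoint directed paths from $A'$ to $B'$, and at
least $k/24$ of them avoid $Z$. Summing the first inequality along one of these shows
that its vertices have total $y$-value at least $1/(2\beta)$. Hence
$\frac12\sum y(v)\geq k/(96\beta)>\varepsilon k$, a contradiction.
\end{proof}

Note that $x\leq 1/2$ on every edge, and that the sum of $x$ over all edges at a vertex
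is at most $1$. In particular, the paths of ${\cal P}$ containing a given vertex have
total weight at most $1$.

\section{Coming To The Surface}

In this section we transfer $x$ and ${\cal P}$ to a graph drawn in a surface. We use the
structure theorem of Robertson and Seymour~\cite{GM16}, in the formulation
of~\cite{DKMW}, except that each edge and isolated vertex drawn in the surface is given a
disk of its own. Recall that a \dfn{tangle} of order $q$ names a small side and a large
side of every separation of order less than $q$, in such a way that no three small sides
cover the graph.

\begin{thm}\label{structure}
There are constants $\alpha$ and $\theta$, and a finite set of surfaces depending only on
$H$, such that the following holds. Let $G$ have no $H$ minor and let ${\cal T}$ be a
tangle in $G$ of order at least $\theta$. Then there is a set $Z$ of at most $\alpha$
vertices such that $G-Z$ is the union of edge-disjoint subgraphs $G_1,\ldots,G_r$ with
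the following properties.
\begin{enumerate}
\item Some vertices of $G-Z$, called \dfn{nodes}, are identified with distinct points of
a surface $\Sigma$ from the finite set. Every vertex that is in two of the $G_i$ is a
node. We write $\Omega_i$ for the set of nodes in $G_i$.
\item There are closed disks $\Delta_1,\ldots,\Delta_r$ in $\Sigma$ with disjoint
interiors. The nodes in $\Delta_i$ are those of $\Omega_i$, and they lie on its boundary.
\item Each $G_i$ is a \dfn{cell} or a \dfn{vortex}. A cell has at most three nodes. There
are at most $\alpha$ vortices. The nodes of a vortex can be listed as
$\omega_1,\ldots,\omega_p$ in order around its disk so that the vortex has a
path-decomposition with bags $B_1,\ldots,B_p$, where $\omega_j\in B_j$ and
$|B_j\cap B_{j+1}|\leq\alpha$.
\item If $U$ is the vertex set of a cell or a bag of a vortex, then $U\cup Z$ does not
include the large side of any separation in ${\cal T}$.
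\end{enumerate}
\end{thm}

Let $q=\max(\theta,3\alpha+4)$. Since $X$ is linked and $k$ is large, every separation of
$G$ of order less than $q$ has exactly one side with fewer than $2q$ vertices of $X$.
Calling that side small defines a tangle. We apply \rft{structure} to it, and then apply
\rft{load} to the resulting set $Z$. All these objects are now fixed. A set $U\cup Z$ as
in property 4 is one side of a separation of order at most $3\alpha+3$. So every cell and
every bag contains fewer than $2q$ vertices of $X$.\\

We draw a digraph $\Gamma$ in $\Sigma$ as follows. Every node is a vertex of $\Gamma$.
For each cell $G_i$ we place a new vertex, its \dfn{center}, inside $\Delta_i$, and draw
an edge in $\Delta_i$ from each node of $\Omega_i$ to the center. These edges are called
\dfn{legs}. For each vortex we draw edges from $\omega_j$ to $\omega_{j+1}$
$(1\leq j<p)$ in its disk. These are called \dfn{rim edges}. The rim edges of any one
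vortex lie on the boundary of a single face of $\Gamma$. (Vortices are treated similarly
in~\cite{DH}.)

\begin{lem}\label{project}
There are sets $A(s)$ of at most three nodes, for $s\in X-Z$, and a family ${\cal Q}$ of
walks in $\Gamma$ with positive rational weights, with the following properties. Let
$w(e)$ be the total weight of the walks using the edge $e$, counted with multiplicity.
\begin{enumerate}
\item Each walk has at least one edge, is assigned to a pair $\{s,t\}\subseteq X-Z$, and
joins $A(s)$ to $A(t)$. The walks assigned to any one pair have total weight at most
$1/k$.
\item The total weight of ${\cal Q}$ is at least $\varepsilon k/2$.
\item The sum of $w$ over the edges at any vertex is at most $W=4\alpha^2+3$.
\item If $e$ is the leg from $\omega$ to the center of $G_i$, then every edge cut of
$G_i$ separating $\omega$ from $\Omega_i-\{\omega\}$ has total $x$-value at least $w(e)$.
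\end{enumerate}
\end{lem}

\begin{proof}
If $s$ is a node, let $A(s)=\{s\}$. Otherwise $s$ is in just one $G_i$. If this is a
cell, let $A(s)=\Omega_i$ and call the cell the \dfn{home} of $s$. If it is a vortex,
choose a bag $B_j$ containing $s$ as the home of $s$, and let $A(s)=\{\omega_j\}$. We
discard the paths of ${\cal P}$ whose two ends have the same home. Their total weight is
at most $2k\cdot 2q/k=4q$.

Cut each remaining path at its nodes. This divides it into segments, each contained in
one $G_i$. A segment in a cell is replaced by two legs if both its ends are nodes, and is
omitted otherwise. A segment in a vortex is replaced by the path of rim edges between its
ends, where an end $s$ that is not a node is first replaced by the member of $A(s)$.
Thus a path between $s$ and $t$ becomes a walk of the same weight between $A(s)$ and
$A(t)$.

Let $\mu(\omega)$ be the number of $s$ with $\omega\in A(s)$, so that
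$\sum\mu(\omega)\leq 6k$. A path whose walk consists of the single vertex $\omega$ must
contain $\omega$. Such paths have total weight at most
$\min(1,\mu(\omega)^2/k)\leq\mu(\omega)/\sqrt k$. We discard all walks with no edge,
losing at most $6\sqrt k$, and let ${\cal Q}$ be what remains. Properties 1 and 2 hold
since $k$ is large.

Each segment that contributes to the weight of a leg at $\omega$ runs in the
corresponding cell from $\omega$ to another node. Segments of the same path are
edge-disjoint, so property 4 follows from \rft{load}. For the same reason the legs at a
node have total weight at most $1$, and hence those at a center have total weight at most
$3$. A segment that contributes to the rim edge $\omega_j\omega_{j+1}$ meets
$B_j\cap B_{j+1}$. Each vertex of a path is in at most two of its segments, so this edge
has weight at most $2\alpha$. At most $2\alpha$ rim edges meet any node, and property 3
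follows.
\end{proof}

The next lemma describes all that we need to know about the interior of a cell by two
integers on each leg. It relies on cells having at most three nodes.

\begin{lem}\label{cells}
There is a circulation $\xi$ in $\Gamma$, and there are integers $a(e)$ and $b(e)$ for
each leg $e$, with the following properties.
\begin{enumerate}
\item For every leg $e$, \ $a(e)+w(e)\leq\xi(e)\leq b(e)-w(e)$.
\item Let $\xi'$ be a circulation in $\Gamma$ that equals $\xi$ on the rim edges and
satisfies $a\leq\xi'\leq b$ on the legs. Then there is a digraph $D'$ equivalent to $D$
for which the following holds. Let $e$ and $e'$ be legs of the same cell, from distinct
nodes $\omega$ and $\omega'$. If $\xi'(e)$ is an integer less than $b(e)$, and $\xi'(e')$
is an integer greater than $a(e')$, then the cell contains a directed path of $D'$ from
$\omega$ to $\omega'$.
\end{enumerate}
\end{lem}

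\begin{proof}
Give each $G_i$ the directions it has in $D$. For a function on its edges, the \dfn{flux}
at a vertex is the sum over the out-edges in $G_i$ minus the sum over the in-edges in
$G_i$. The flux of $x$ is zero outside $\Omega_i$ and sums to zero on $\Omega_i$. If $e$
is the leg from $\omega$ to the center of $G_i$, let $\xi(e)$ be the flux of $x$ at
$\omega$ in $G_i$. On the rim edge $\omega_j\omega_{j+1}$, let $\xi$ be the sum of the
fluxes at $\omega_1,\ldots,\omega_j$ in that vortex. Then $\xi$ is a circulation.

Fix a cell $G_i$. For $U\subseteq V(G_i)$, let ${\rm out}(U)$ and ${\rm in}(U)$ be the
sets of edges of $G_i$ that leave and enter $U$. For $S\subseteq\Omega_i$, let
$\kappa(S)$ be the minimum of $|{\rm out}(U)|$ over all $U$ with $U\cap\Omega_i=S$. For
the leg $e$ from $\omega$, set
\[
b(e)=\kappa(\{\omega\}),\qquad a(e)=-\kappa(\Omega_i-\{\omega\}).
\]
If $U$ attains $\kappa(\{\omega\})$, then since $x\leq 1/2$,
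\[
b(e)-\xi(e)=|{\rm out}(U)|-x({\rm out}(U))+x({\rm in}(U))
\geq x({\rm out}(U))+x({\rm in}(U)).
\]
This is at least $w(e)$ by \rft{project}. The same calculation for a set attaining
$\kappa(\Omega_i-\{\omega\})$ gives $\xi(e)-a(e)\geq w(e)$. This proves property 1.

Now let $\xi'$ be given. By the max-flow min-cut theorem, prescribed numbers on
$\Omega_i$ with sum zero, extended by zero to $V(G_i)$, are the fluxes of a function
$E(G_i)\to[0,1]$ if and only if their sum over each $S\subseteq\Omega_i$ is at most
$\kappa(S)$. Every non-empty proper subset of $\Omega_i$ is a singleton or the complement
of one. So for the numbers $\xi'(e)$ these conditions are exactly $a\leq\xi'\leq b$.
Choose such a function in each cell, and keep $x$ in the vortices. Together they form a
circulation $x'$ in $D-Z$ with values in $[0,1]$.

Give each cell a private copy of each of its nodes, and join the node to the copy by an
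edge carrying the value of $\xi'$ on the corresponding leg. This extends $x'$ to a
circulation in a larger digraph, which we round to an integral one. The result is a
circulation $x''$ in $D-Z$ with values in $\{0,1\}$, whose flux agrees with $\xi'$ at
every leg where $\xi'$ is an integer. Let $D'$ be obtained by reversing the edges with
$x''=1$. It is equivalent to $D$.

Finally, let $e,e',\omega,\omega'$ be as in the statement. Let $U$ be the set of vertices
reachable from $\omega$ by directed paths of $D'$ within the cell, and suppose
$\omega'\notin U$. Then $x''=1$ on ${\rm out}(U)$ and $x''=0$ on ${\rm in}(U)$. So the
total flux of $x''$ on $S=U\cap\Omega_i$ is $|{\rm out}(U)|\geq\kappa(S)$. But $S$ is
$\{\omega\}$ or $\Omega_i-\{\omega'\}$. In the first case $\xi'(e)\geq b(e)$, and in the
second $\xi'(e')\leq a(e')$, a contradiction.
\end{proof}

\section{Room To Move}

A large grid minor of $\Gamma$ is not enough for us, because its edges might have tiny
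weight. In this section we find a disk that is large when measured by $w$. We begin with
a restatement of known results.

\begin{lem}\label{disk}
For every surface there is a number $\gamma>0$ such that the following holds. If a graph
drawn in the surface has tree-width at least $t\geq 1/\gamma$, then some closed disk in
the surface can be identified, by a homeomorphism, with a Euclidean square of side at
least $\gamma t$, so that every arc in the disk that avoids the graph has diameter at
most $3$.
\end{lem}

\begin{proof}
By~\cite{DH} the graph has a grid minor with side proportional to $t$. Deleting and
contracting edges in the surface gives a drawing of this grid. By a theorem of Geelen,
Richter and Salazar~\cite{GRS}, a subgrid whose side is a fixed fraction of that of the
grid is drawn in a closed disk bounded by its outer circuit. Identify this disk with a
square so that the faces of the subgrid are unit squares. Up to a homeomorphism of the
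surface, the contractions can be undone within arbitrarily small neighborhoods of the
grid points. This gives the required identification.
\end{proof}

For faces $F$ and $F'$ of $\Gamma$, let $\rho(F,F')$ be their distance in the dual graph,
where crossing the edge $e$ costs $w(e)$. We write $\bar F$ for the closure of $F$. A
\dfn{chart} of size $m$ is a closed disk in $\Sigma$, identified with the square
$[-3,m+3]^2$, that has the following property:
\begin{itemize}
\item If $\bar F$ meets $[-2,m+2]^2$ and $\rho(F,F')\leq 1$, then $\bar F\cup\bar F'$
lies in the interior of the disk and has diameter less than $1$.
\end{itemize}
This includes the case $F=F'$. Distances and diameters in a chart are Euclidean.

\begin{thm}\label{chart}
There is a constant $\gamma'$ such that $\Gamma$ has a chart of size at least $\gamma'k$
that meets no rim edge.
\end{thm}

\begin{proof}
Choose a positive integer $\Lambda$ such that every $\Lambda w(e)$ is an integer. Thicken
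the drawing of $\Gamma$ so that vertices become small disks and edges become thin bands.
In the disk of each vertex draw $\Lambda$ concentric circles. Along the band of each edge
$e$ draw $\Lambda w(e)$ disjoint \dfn{strands}, and continue each of them radially to the
innermost circle at both ends. Choose one further point on each circle, and call it
\dfn{marked}. The circles and strands form a graph $\widehat\Gamma$ drawn in $\Sigma$,
whose vertices are the marked points and the points where strands meet circles.\\

\noindent{\it Claim:} The tree-width of $\widehat\Gamma$ is at least a constant times
$\Lambda k$.\\

\noindent{\it Proof of claim:} For each $s\in X-Z$ and each $v\in A(s)$, put mass
$1/\Lambda$ on every marked point in the disk of $v$. The total mass is at most $6k$. Let
the tree-width be $t-1$ and let $\eta=\varepsilon/24$. There is a set $T$ of at most
$6t/\eta$ vertices such that every component of $\widehat\Gamma-T$ has mass at most
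$\eta k$. (In a rooted tree-decomposition, repeatedly take a lowest bag whose subtree has
remaining mass more than $\eta k$, add the bag to $T$, and remove the vertices of that
subtree. This happens at most $6/\eta$ times.)

We lift each walk of ${\cal Q}$ to a random walk of $\widehat\Gamma$. Choose a circle for
each visit to a vertex and a strand for each use of an edge, uniformly and independently.
The lift starts at the marked point of the first circle, follows the chosen circles and
strands in turn, and ends at the marked point of the last circle. A vertex of
$\widehat\Gamma$ is on one circle and at most one strand. So the expected weight of the
lifts that contain it is at most $(W+1)/\Lambda$.

The two ends of a lift are independent, because every walk has an edge. By property 1 of
\rft{project}, the expected weight of the lifts with both ends in a given component of
$\widehat\Gamma-T$ is at most $1/k$ times the square of its mass. The sum of these bounds
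is at most $6\eta k=\varepsilon k/4$. Every other lift meets $T$. Hence
\[
\frac{\varepsilon k}{2}\leq\frac{\varepsilon k}{4}+\frac{6t}{\eta}\cdot\frac{W+1}{\Lambda},
\]
which proves the claim.\\

By \rft{disk} we obtain a square whose side is at least a constant times $\Lambda k$. For
a face $F$ of $\Gamma$, let $F^\circ$ be the part of $F$ outside the vertex disks and
bands. It is connected and avoids $\widehat\Gamma$. Any point of $\bar F$ can be joined
to $F^\circ$ by a curve that meets $\widehat\Gamma$ at most $(W+2)\Lambda$ times: at
worst we move radially out of a vertex disk and then go around it. If
$\rho(F,F')\leq 1$, then $F^\circ$ and $F'^\circ$ are joined by a curve crossing at most
$\Lambda$ strands. In that case, therefore, any two points of $\bar F\cup\bar F'$ are
joined by a curve that meets $\widehat\Gamma$ at most $L=(2W+5)\Lambda$ times.

If such a curve starts in the square, at distance more than $3(L+1)$ from its boundary,
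then it stays within distance $3(L+1)$ of its start. So shrinking the square by the
factor $7(L+1)$ gives a chart. The factor $\Lambda$ cancels, and the size $m$ of this
chart is at least a constant times $k$.

The rim edges of one vortex lie in the closure of one face, so their intersection with
$[0,m]^2$ has diameter less than $1$. Place $\alpha+1$ squares of side $m/(\alpha+1)-1$
in $[0,m]^2$, pairwise at distance at least $1$. One of them meets no rim edge, and after
a translation it is the required chart.
\end{proof}

\section{Going In Circles}

We now choose the circuits to reverse. In a disk, a circulation is described by a
``height'' on the faces. This familiar device, and the fact that feasible heights are
closed under taking maxima, come from the theory of planar flows and
tilings~\cite{KNK,Thu}. We round the height down in the middle of the chart and leave it
alone near the boundary. The rounding error is less than $1$, and we show that this
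forces directed circuits to appear everywhere.

\begin{thm}\label{round}
Suppose that $\Gamma$ has a chart of size $m$ that meets no rim edge. There is a digraph
$D'$ equivalent to $D$, and a strongly connected subdigraph $K(Y)$ of $D'$ for each
straight line segment $Y\subseteq[1,m-1]^2$, such that:
\begin{enumerate}
\item If $Y$ and $Y'$ are at distance at least $4$, then $K(Y)$ and $K(Y')$ are
vertex-disjoint.
\item If $Y$ and $Y'$ meet, and each has a point at distance at least $1$ from the other,
then $K(Y)$ and $K(Y')$ share a vertex.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\xi,a,b$ be as in \rft{cells}. For an edge $e$ in the chart, let $L_e$ and $R_e$ be
the faces on its left and right. Since $\xi$ is a circulation, its net flow across any
closed curve in the chart is zero. So there is a real function $h$ on the faces contained
in the chart such that
\[
\xi(e)=h(L_e)-h(R_e)
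\]
whenever both of these faces have their closures in the interior of the chart.

Call a face \dfn{inner} if its closure meets $[0,m]^2$. For any face $F$, let $d(F)$ be
its $\rho$-distance from the set of inner faces, and let $g(F)=\max(0,1-d(F))$. Then $g$
changes by at most $w(e)$ across an edge $e$. Faces with $g>0$ have their closures in
$[-1,m+1]^2$, and so their neighbors have their closures in $[-2,m+2]^2$. Set
\[
h'=\max(\lfloor h\rfloor,\ h-g).
\]
Thus $h'=\lfloor h\rfloor$ on inner faces, and $h'=h$ where $g=0$. Define
$\xi'(e)=h'(L_e)-h'(R_e)$ if $e$ is incident with a face where $g>0$, and
$\xi'(e)=\xi(e)$ otherwise. Then $\xi'$ is a circulation, since it is obtained from $\xi$
by adding multiples of face boundaries. It agrees with $\xi$ on the rim edges.

Let $e$ be a leg incident with a face where $g>0$, and consider the condition
\[
a(e)\leq f(L_e)-f(R_e)\leq b(e)
\]
on a function $f$. It holds for $f=h$. It holds for $f=\lfloor h\rfloor$ because $a(e)$
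and $b(e)$ are integers, and for $f=h-g$ by property 1 of \rft{cells}. If it holds for
two functions then it holds for their maximum. So $a\leq\xi'\leq b$ on all legs. Let $D'$
be given by property 2 of \rft{cells}.\\

Let $e$ be a leg with inner faces on both sides, so that $\xi'(e)$ is an integer. We say
that $e$ is \dfn{open forwards} if $\xi'(e)<b(e)$, and \dfn{open backwards} if
$\xi'(e)>a(e)$. Put $r=h-\lfloor h\rfloor$, so that $0\leq r<1$ and
\[
\xi'(e)-\xi(e)=r(R_e)-r(L_e).
\]
If $e$ is not open forwards, this quantity is $b(e)-\xi(e)\geq w(e)$. If $e$ is not open
backwards, it is $a(e)-\xi(e)\leq -w(e)$. We have shown:\\

\noindent{\it Claim:} Let $e$ be a leg between inner faces $F$ and $F'$. If $e$ is not
open in the direction that has $F$ on its left, then $r(F')\geq r(F)+w(e)$.\\

Now let $Y$ be a segment in $[1,m-1]^2$. Start with the faces whose closures meet $Y$.
Whenever $F$ has been taken, and a leg between $F$ and $F'$ is not open in the direction
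that has $F$ on its left, take $F'$ as well. Let ${\cal S}$ be the resulting set of
faces. We see by induction, using the claim, that for each $F\in{\cal S}$ there is a
starting face $F_0$ with
\[
\rho(F_0,F)\leq r(F)-r(F_0)<1.
\]
Indeed, this inequality puts every point of $\bar F$ at distance less than $1$ from $Y$.
So all edges on the boundary of $F$ are legs between inner faces, and the claim applies
at the next step.

Consider the edges that have a face of ${\cal S}$ on exactly one side. Direct each of
them so that this face is on its left. Each is open in that direction, by the choice of
${\cal S}$. None of them meets $Y$, since an edge that meets $Y$ has starting faces on
both sides. They form the oriented boundary of ${\cal S}$, so they decompose into
directed circuits whose winding numbers about $Y$ sum to $1$. Hence one of these
circuits, say $C(Y)$, encloses $Y$. The points at distance less than $1$ from $Y$ form a
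convex set. This set contains $C(Y)$, and so it contains the disk bounded by $C(Y)$.

The circuit $C(Y)$ alternates between nodes and centers. When it passes from $\omega$
through a center to $\omega'$, the first leg is open forwards and the second is open
backwards. By \rft{cells} that cell contains a directed path of $D'$ from $\omega$ to
$\omega'$. Let $K(Y)$ be the union of these paths. They form a closed directed walk, so
$K(Y)$ is strongly connected, and it contains every node of $C(Y)$.

Suppose $K(Y)$ and $K(Y')$ share a vertex. Then some center on $C(Y)$ and some center on
$C(Y')$ are equal or have a common neighbor. The legs at these centers have diameter less
than $1$. So $Y$ and $Y'$ are at distance less than $4$, which proves property 1.

Finally, let $Y$ and $Y'$ be as in property 2. The disks bounded by $C(Y)$ and $C(Y')$
meet, and neither contains the other. So the two circuits share a vertex of $\Gamma$. If
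this is a center, then each circuit uses two of its at most three legs, and they share a
leg. In either case they share a node, which belongs to both $K(Y)$ and $K(Y')$.
\end{proof}

\section{Bringing In The Harvest}

It remains to join up the strongly connected pieces and to read off the consequences.

\begin{thm}\label{main}
For every graph $H$ there is a number $c$ such that the following holds for every
positive integer $n$. Let $D$ be a digraph whose underlying graph has no $H$ minor. If
$D$ has a linked set of size at least $cn$, then some digraph equivalent to $D$ contains
a subdivision of every $n$-pattern.
\end{thm}

\begin{proof}
Subsets of linked sets are linked. So for $c$ large enough, \rft{chart} gives a chart of
size at least $15n$ that meets no rim edge. Let $D'$ and the subdigraphs $K(Y)$ be as in
\rft{round}. Draw the $n\times n$ grid in $[1,m-1]^2$ with edges of length $15$, and cut
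each edge into three segments of length $5$. For two of these segments, $K(Y)$ and
$K(Y')$ share a vertex if and only if $Y$ and $Y'$ meet.

Let $J$ be an $n$-pattern. Its maximum degree is at most $3$, so the grid contains a
subdivision of its underlying graph. For $v\in V(J)$, let $K_v$ be the union of the
$K(Y)$ over the segments of this subdivision that have $v$ as an end. For $e\in E(J)$,
let $K_e$ be the union of the $K(Y)$ over the segments of the path representing $e$,
other than the first and the last. All these digraphs are strongly connected. The $K_v$
are pairwise disjoint, and so are the $K_e$. Moreover, $K_e$ meets $K_v$ exactly when $v$
is an end of $e$.

For each edge $e$ of $J$, say from $u$ to $v$, choose a shortest directed path $P_e$ in
$K_e$ from $K_u$ to $K_v$. Suppose $v$ has in-edges $e_1,e_2$ and out-edge $e_3$. In
$K_v$, take a directed path from the finish of $P_{e_1}$ to the start of $P_{e_3}$. Then
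take a shortest directed path in $K_v$ from the finish of $P_{e_2}$ to this path. The
vertex where they meet represents $v$. The case of two out-edges is symmetric, and for a
vertex of degree $2$ the first path suffices. All these paths together form a subdivision
of $J$ in $D'$.
\end{proof}

\begin{thm}\label{cylinder}
For every graph $H$ there is a number $c$ such that the following holds for every
positive integer $n$. If $D$ has directed tree-width at least $cn$ and its underlying
graph has no $H$ minor, then some digraph equivalent to $D$ has the cylindrical grid of
size $n$ as a butterfly minor.
\end{thm}

\begin{proof}
Split each vertex of the cylindrical grid into an edge, whose tail receives the old
in-edges and whose head receives the old out-edges. At every vertex the in-edges are
consecutive in the usual drawing. So, drawing the circuits as concentric rectangles, we
see that the result is an $O(n)$-pattern. Every subdivision of it has the cylindrical
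grid as a butterfly minor. Now apply \rft{main} and the two facts quoted in Section 1.
\end{proof}

For bipartite graphs the passage to an equivalent digraph disappears from the statement.

\begin{thm}\label{matching}
For every graph $H$ there is a number $c$ such that the following holds for every
positive integer $n$. Let $G$ be a bipartite matching covered graph with no $H$ minor and
with perfect matching width at least $cn$. Then:
\begin{enumerate}
\item $G$ contains a conformal bisubdivision of every bipartite matching covered graph of
maximum degree at most $3$ that is a minor of the $n\times n$ grid.
\item $G$ has the $2n\times 2n$ grid as a matching minor.
\item $G$ has at least $2^{n^2}$ perfect matchings.
\end{enumerate}
\end{thm}

\begin{proof}
Color the two sides of $G$ black and white. For a perfect matching $M$, let $G_M$ be the
orientation of $G$ in which the edges of $M$ go from black to white and all other edges
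go from white to black. These are precisely the orientations in which black vertices have
out-degree $1$ and white vertices have in-degree $1$. So every digraph equivalent to
$G_M$ is $G_N$ for some perfect matching $N$.

Fix $M$, and let $D$ be obtained from $G_M$ by contracting $M$. By~\cite{HRW}, the
perfect matching width of $G$ is bounded by a linear function of the directed tree-width
of $D$. So $D$ has a linked set of size proportional to $cn$. Replacing each of its
members by the black end of the corresponding edge of $M$ gives a linked set in $G_M$. By
\rft{main}, if $c$ is large enough there is a perfect matching $N$ such that $G_N$
contains a subdivision of every $6n$-pattern.

Let $B$ be a bipartite matching covered graph of maximum degree at most $3$ that is a
minor of the $6n\times 6n$ grid. We may assume $B\neq K_2$, and so its minimum degree is
at least $2$. Orient $B$ by the rule above, using any of its perfect matchings. This
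gives a $6n$-pattern; let $B'$ be a subdivision of it in $G_N$. Every vertex of $B'$ has
an in-edge and an out-edge in $B'$, so the edge of $N$ at that vertex is in $B'$. Hence
$B'$ is conformal. In both $B$ and $G_N$, a vertex with two in-edges is black and a
vertex with two out-edges is white. So the vertices of degree $3$ keep their colors. Each
path of $B$ that joins two of them through vertices of degree $2$ is therefore replaced
by a path that is at least as long and has the same parity. Thus $B'$ is a bisubdivision
of $B$. (If $B$ is a circuit this is immediate.) This proves statement 1.

For statement 2, replace each vertex of degree $4$ of the $2n\times 2n$ grid by a path of
length two. Attach the north and west edges to one end of the path, and the south and
east edges to the other. The resulting graph $B$ is bipartite and matching covered, has
maximum degree at most $3$, and is a minor of the $6n\times 6n$ grid. So $G$ contains a
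conformal bisubdivision of $B$, and contracting pairs of edges at vertices of degree $2$
recovers the grid.

For statement 3, the disjoint union of $n^2$ directed circuits of length $4$ is a
$6n$-pattern. So $G$ has $n^2$ vertex-disjoint $N$-alternating circuits, and $N$ can be
switched on any subset of them.
\end{proof}

None of these bounds can be improved by more than the choice of $c$. The edges of the
$2t\times 2t$ grid are covered by four perfect matchings, and every cut with at least a
third of the vertices on each side has $\Omega(t)$ edges. So this planar graph has
perfect matching width $\Omega(t)$, and its orientations $G_M$ have linked sets of size
$\Omega(t)$. Yet it has only $4t^2$ vertices and $2^{O(t^2)}$ perfect matchings. Nor can
the hypothesis on $H$ be omitted. A cubic bipartite expander on $t$ vertices is the union
of three perfect matchings, so it has perfect matching width $\Omega(t)$, while its grid
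minors have side at most $\sqrt t$.

\begin{thebibliography}{99}

\bibitem{AGGNT} I. Abraham, C. Gavoille, A. Gupta, O. Neiman and K. Talwar, Cops,
robbers, and threatening skeletons: padded decomposition for minor-free graphs,
{\it SIAM J. Comput.} 48 (2019).

\bibitem{CILNS} V. Campos, A. Ibiapina, R. Lopes, R. Nogueira and I. Sau, Toward a
human-friendly proof of a polynomial bound for the Directed Grid Theorem,
{\tt arXiv:2611.34710}.

\bibitem{CEP} C. Chekuri, A. Ene and M. Pilipczuk, Constant congestion routing of
symmetric demands in planar directed graphs, {\it SIAM J. Discrete Math.} 32 (2018).

\bibitem{DH} E. D. Demaine and M. Hajiaghayi, Linearity of grid minors in treewidth with
applications through bidimensionality, {\it Combinatorica} 28 (2008).

\bibitem{DKMW} R. Diestel, K. Kawarabayashi, T. M\"uller and P. Wollan, On the excluded
minor structure theorem for graphs of large tree-width, {\it J. Combin. Theory Ser. B}
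102 (2012).

\bibitem{GRS} J. F. Geelen, R. B. Richter and G. Salazar, Embedding grids in surfaces,
{\it European J. Combin.} 25 (2004).

\bibitem{HKK} M. Hatzel, K. Kawarabayashi and S. Kreutzer, Polynomial planar directed
grid theorem, {\it Proc. SODA} (2019).

\bibitem{HRW} M. Hatzel, R. Rabinovich and S. Wiederrecht, Cyclewidth and the grid
theorem for perfect matching width of bipartite graphs, {\tt arXiv:1902.01322}.

\bibitem{dtw} T. Johnson, N. Robertson, P. D. Seymour and R. Thomas, Directed tree-width,
{\it J. Combin. Theory Ser. B} 82 (2001).

\bibitem{planar} T. Johnson, N. Robertson, P. D. Seymour and R. Thomas, Excluding a grid
minor in planar digraphs, {\tt arXiv:1510.00473}.

\bibitem{KK14} K. Kawarabayashi and S. Kreutzer, An excluded grid theorem for digraphs
with forbidden minors, {\it Proc. SODA} (2014).

\bibitem{KK15} K. Kawarabayashi and S. Kreutzer, The directed grid theorem,
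{\it Proc. STOC} (2015), {\tt arXiv:1411.5681}.

\bibitem{KNK} S. Khuller, J. Naor and P. Klein, The lattice structure of flow in planar
graphs, {\it SIAM J. Discrete Math.} 6 (1993).

\bibitem{KPR} P. Klein, S. A. Plotkin and S. Rao, Excluded minors, network decomposition,
and multicommodity flow, {\it Proc. STOC} (1993).

\bibitem{LPZ} Y. Luo, M. Pan and Y. Zhao, A fixed point proof of the directed grid
theorem, {\tt arXiv:2612.30023}.

\bibitem{Nor} S. Norine, {\it Matching structure and Pfaffian orientations of graphs},
Ph.D. thesis, Georgia Institute of Technology, 2005.

\bibitem{GM16} N. Robertson and P. D. Seymour, Graph minors. XVI. Excluding a non-planar
graph, {\it J. Combin. Theory Ser. B} 89 (2003).

\bibitem{RST} N. Robertson, P. D. Seymour and R. Thomas, Quickly excluding a planar
graph, {\it J. Combin. Theory Ser. B} 62 (1994).

\bibitem{Thu} W. P. Thurston, Conway's tiling groups, {\it Amer. Math. Monthly} 97
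(1990).

\end{thebibliography}
\end{document}
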